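\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Expansion of trivariate polynomials via isosceles triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(x,y,z)=(x-y)^2+(\varphi(x)-z)^2$, where $\varphi\in\RR[x]$ has degree at least $2$. We show that all $n$-element sets $A,B,C\subset\RR$ satisfy
$|f(A,B,C)|=\Omega(n^{31/17}/\log^{6/17}n)$.
The exponent $31/17=1.823\ldots$ replaces the exponent $5/3-\eps$ obtained by Raz for $\deg\varphi\ge3$. We reduce the problem to counting isosceles triangles, and prove that $m$ points in the Euclidean or the Minkowski plane span $O(m^{17/8}\log^{3/8}m)$ such triangles with legs of nonzero length. In the Euclidean case this improves the bound $O(m^{2.137})$ of Pach and Tardos.
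\end{abstract}

\section{Introduction}
A polynomial evaluated on a large Cartesian product tends to take many values, unless it is a disguised form of addition or multiplication. Elekes and R\'onyai~\cite{ER} made this precise in two variables. They showed that if $f\in\RR[x,y]$ is not of the form $h(p_1(x)+p_2(y))$ or $h(p_1(x)p_2(y))$, then $|f(A,B)|$ is superlinear in $n=|A|=|B|$. Raz, Sharir and Solymosi~\cite{RSS} proved the bound $\Omega(n^{4/3})$. Solymosi and Zahl~\cite{SZ} raised it to $\Omega(n^{3/2})$ by counting only those coincidences $f(a,b)=f(a',b')$ in which $a$ is near $a'$ and $b$ is near $b'$. This is the \emph{proximity method}. In the other direction, Pohoata~\cite{Poh} recently showed that the bound $n^{2-\eps}$ can fail.

For non-special polynomials in three or more variables, the general bound is $\Omega(n^{3/2})$~\cite{RSZ,RST}. Jahn and Raz~\cite{JR} obtained larger exponents for many polynomials in at least four variables. In three variables, Raz used proximity to pass the exponent $3/2$ for the family
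\begin{equation}\label{eq:f}
f(x,y,z)=(x-y)^2+(\varphi(x)-z)^2 .
\end{equation}

\begin{thm}[{\bf Raz~\cite{Raz}}]\label{thm:raz}
If $\varphi\in\RR[x]$ has degree at least $3$ and $\eps>0$, then $|f(A,B,C)|=\Omega(n^{5/3-\eps})$ for all $n$-element sets $A,B,C\subset\RR$.
\end{thm}

We know of no later improvement of Theorem~\ref{thm:raz}. Our main result raises the exponent and also covers quadratic $\varphi$. Throughout, $n,m\ge2$.

\begin{thm}\label{thm:main}
Let $f$ be given by \eqref{eq:f}, where $\varphi\in\RR[x]$ has degree $k\ge2$. Then all $n$-element sets $A,B,C\subset\RR$ satisfy
$$
|f(A,B,C)|=\Omega\left(\frac{n^{31/17}}{\log^{6/17}n}\right),
$$
with an implied constant that depends only on $k$.
\end{thm}

An exponent larger than $5/3$ survives even when $\varphi$ has no algebraic structure.

\begin{thm}\label{thm:any}
Let $A,B,C\subset\RR$ be $n$-element sets, and let $f$ be given by \eqref{eq:f}, where $\varphi:A\to\RR$ is any function that takes each value at most $k$ times. Then $|f(A,B,C)|=\Omega(n^{7/4}/\log^{3/8}n)$, with an implied constant that depends only on $k$.
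\end{thm}

We start, as in~\cite{Raz}, from the proximate solutions of $f(a,b,c)=f(a',b',c')$. There they are counted as incidences with a four-dimensional family of curves. We instead write the equation as
\begin{equation}\label{eq:split}
(b-a)^2-(b'-a')^2=-\left[(c-\varphi(a))^2-(c'-\varphi(a'))^2\right].
\end{equation}
Up to sign, each side is a squared Minkowski distance, measured from a point that depends only on $(a,a')$. The Cauchy--Schwarz inequality then separates $B$ from $C$, and leaves us with a count of isosceles triangles.

Let $q$ be the Euclidean form $q(x,y)=x^2+y^2$ or the Minkowski form $q(x,y)=x^2-y^2$. For finite sets $X,Y\subset\RR^2$, put
$$
T(X,Y):=\left|\{(p,u,v)\in X\times Y\times Y\mid q(u-p)=q(v-p)\ne0\}\right| .
$$

\begin{thm}\label{thm:iso}
For either form $q$, if $|X|,|Y|\le m$ then $T(X,Y)=O(m^{17/8}\log^{3/8}m)$.
\end{thm}

In the Euclidean plane, the best earlier bound that we know of is $O(m^{2.137})$, due to Pach and Tardos~\cite{PT}.

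The proof of Theorem~\ref{thm:iso} combines two existing lines of work. From Solymosi and T\'oth~\cite{SoTo} we take the idea of applying the Szemer\'edi--Trotter theorem to the bisectors of \emph{nearby} points on a circle. We define nearness by a polynomial partition, a device that also drives the energy bound of Jing and Wu~\cite{JW}. We then control repeated bisectors by the \emph{bisector energy}, studied by Lund, Sheffer and de Zeeuw~\cite{LSZ} and by Lund and Petridis~\cite{LP}. The removal of rich circles from this energy goes back to Lund~\cite{Lund}. Its reduction to point-plane incidences is due to Murphy, Rudnev and Stevens~\cite{MRS}, and we carry it out in the coordinates of Pham, Shen and Xue~\cite{PSX}. Applied to the whole point set, the energy bound gives the exponent $13/6$. The gain comes from applying it separately in each cell of the partition.

A natural goal is the bound $|f(A,B,C)|=\Omega(n^{2-\eps})$, and we do not reach it. Our reduction shows that a bound $T(X,Y)=O(m^\theta)$ for the Minkowski form, with $2\le\theta\le3$, gives
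\begin{equation}\label{eq:cond}
|f(A,B,C)|=\Omega(n^{6/\theta-1})\qquad\text{whenever }\deg\varphi\ge2 .
\end{equation}
So the goal would follow from $T(X,Y)=O(m^{2+\eps})$. The recent weak pinned distance theorem~\cite{OAI} shows, in the Euclidean plane, that \emph{most} pairs $(p,u)$ extend to few isosceles triangles. This does not bound $T$, which may be dominated by the remaining pairs.

\section{Preliminaries}\label{sec:pre}

\subsection{Incidences and equal distances}
We use the following three results.

\begin{thm}[{\bf Szemer\'edi--Trotter~\cite{SzTr}}]\label{thm:ST}
Given $m$ points in $\RR^2$ and $j\ge2$, the number of lines that contain at least $j$ of the points is $O(m^2/j^3+m/j)$.
\end{thm}

\begin{thm}[{\bf Rudnev~\cite{Rud}}]\label{thm:rudnev}
Consider $s$ planes and at most $s$ points in $\CC^3$, and suppose that no line contains more than $K$ of the points. Then there are $O(s^{3/2}+Ks)$ incidences between the points and the planes.
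\end{thm}

\begin{thm}[{\bf Guth--Katz~\cite{GK}, Roche-Newton--Rudnev~\cite{RR}}]\label{thm:GK}
Let $q$ be the Euclidean or the Minkowski form, and let $R\subset\RR^2$ have at most $N$ points, where $N\ge2$. Then the number of quadruples $(u,u',v,v')\in R^4$ with $q(u'-u)=q(v'-v)\ne0$ is $O(N^3\log N)$.
\end{thm}

\subsection{Partitions}
We write $Z(F)$ for the real zero set of a polynomial $F$.

\begin{thm}[{\bf Guth--Katz~\cite{GK}}]\label{thm:part}
For every finite $Y\subset\RR^2$ and every integer $r\ge1$, there is a nonzero real polynomial $F$ of degree at most $r$ such that $\RR^2\setminus Z(F)$ has $O(r^2)$ connected components, each containing $O(|Y|/r^2)$ points of $Y$.
\end{thm}

These components are called \emph{cells}. The next lemma is a special case of \cite[Theorem A.2]{SoTa}.

\begin{lem}\label{lem:boxes}
Let $V\subset\RR^3$ be the zero set of a nonzero polynomial of degree at most $d$, and let $t\ge1$. If at most $3t$ planes are removed from $V$, then what remains has $O_d(t^2)$ connected components.
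\end{lem}

\subsection{Repeated bisectors}
To treat both forms at once, we regard $\RR^2$ as a subset of $\CC^2$ and change coordinates. A point $u=(x,y)$ gets the coordinates $(u_1,u_2)=(x+iy,x-iy)$ in the Euclidean case, and $(u_1,u_2)=(x+y,x-y)$ in the Minkowski case. In both cases $q(u)=u_1u_2$. For $j=1,2$, a \emph{$j$-line} is a line on which $u_j$ is constant.

A \emph{circle} is a set $\{u\in\CC^2\mid q(u-p)=\rho\}$ with $p\in\CC^2$ and $\rho\ne0$. It is an irreducible conic, and it determines its center $p$ and the number $\rho$. Distinct points $u,v$ of a circle differ in both coordinates, so $q(u-v)\ne0$. By a \emph{curve} we mean a circle or a line. Two distinct curves have at most two points in common.

Suppose that $q(u-v)\ne0$. The \emph{bisector} of $u$ and $v$ is the line $\{p\mid q(p-u)=q(p-v)\}$. It passes through $(u_1,v_2)$ and $(v_1,u_2)$. Hence it has an equation $p_2=\lambda p_1+\mu$ with $\lambda\ne0$, and
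\begin{equation}\label{eq:bis}
v_2=\lambda u_1+\mu,\qquad u_2=\lambda v_1+\mu .
\end{equation}
In particular, the bisector and one of the two points determine the other point.

Call a set $R$ \emph{$N$-thin} if $|R|\le N$ and, for at least one $j\in\{1,2\}$, every $j$-line contains at most $\sqrt N$ points of $R$. Every set of at most $N$ points splits into two $N$-thin sets. Indeed, put in the first set the points of those $1$-lines that contain more than $\sqrt N$ points. There are fewer than $\sqrt N$ such lines, so the first set is thin with $j=2$. The remaining points form a thin set with $j=1$.

\begin{lem}\label{lem:bis}
Let $N\ge2$ and let $R\subset\RR^2$ be $N$-thin. Then there are pairwise disjoint subsets of $R$, called clusters, each contained in a curve, with the following property. For a line $\ell$, let $w_R(\ell)$ be the number of pairs $(u,v)\in R^2$ such that $q(u-v)\ne0$, the bisector of $u$ and $v$ is $\ell$, and no cluster contains both $u$ and $v$. Then
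$$
\sum_\ell w_R(\ell)^{3/2}=O(N^{9/4}\log^{1/4}N).
$$
\end{lem}

\begin{proof}
Choose curves $\gamma_1,\ldots,\gamma_J$ one at a time, for as long as possible, so that each set
$$
G_i:=(R\cap\gamma_i)\setminus(\gamma_1\cup\cdots\cup\gamma_{i-1})
$$
has more than $\sqrt N$ points. The sets $G_i$ are the clusters, and $J\le\sqrt N$. Since two curves share at most two points, $\gamma_i$ contains at most $2\sqrt N$ points of $R\setminus G_i$. Since the process has stopped, we also have
\begin{equation}\label{eq:rich}
|R\cap\gamma|\le3\sqrt N\quad\text{for every curve }\gamma\notin\{\gamma_1,\ldots,\gamma_J\}.
\end{equation}

Call $(u,v)\in R^2$ \emph{good} if $q(u-v)\ne0$ and no $\gamma_i$ contains both points. Write $w_R=w+w'$, where $w$ counts the good pairs. A pair counted by $w'$ lies on some $\gamma_i$ but not inside $G_i$, so
$$
\sum_\ell w'(\ell)\le\sum_{i=1}^J4\sqrt N\,\bigl(|G_i|+2\sqrt N\bigr)\le12N^{3/2}.
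$$
As $w'(\ell)\le N$ by \eqref{eq:bis}, we get $\sum_\ell w'(\ell)^{3/2}\le12N^2$. We also have $\sum_\ell w(\ell)\le N^2$. By the Cauchy--Schwarz inequality, it therefore suffices to prove that
\begin{equation}\label{eq:energy}
\sum_\ell w(\ell)^2=O(N^{5/2}\log^{1/2}N).
\end{equation}

The left side counts the quadruples $(u,v,u',v')$ in which $(u,v)$ and $(u',v')$ are good pairs with the same bisector $p_2=\lambda p_1+\mu$. Put $h:=u_1'-u_1$ and $g:=v_1'-v_1$. By \eqref{eq:bis},
$$
u'-u=(h,\lambda g),\qquad v'-v=(g,\lambda h),
$$
so $q(u'-u)$ and $q(v'-v)$ both equal $\delta:=\lambda gh$.

Suppose first that $\delta=0$, and fix $(u,v)$. If $h=0$, then $u'$ is on the $1$-line through $u$, and $v'$ is on the $2$-line through $v$. One of these two lines contains at most $\sqrt N$ points of $R$, and each of $u',v'$ determines the other. The case $g=0$ is symmetric. So at most $2N^{5/2}$ quadruples have $\delta=0$.

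Now fix $\delta\ne0$, and let $S_\delta:=\{(u,u')\in R^2\mid q(u'-u)=\delta\}$ and $s:=|S_\delta|$. To elements $(u,u')$ and $(v,v')$ of $S_\delta$, with $h$ and $g$ defined as above, we assign a point and a plane in $\CC^3$:
$$
P(u,u'):=(h,\;u_1,\;hu_2),\qquad
\Pi(v,v'):=\{\xi\mid -gv_2\,\xi_1+\delta\,\xi_2+g\,\xi_3=\delta v_1\}.
$$
Both assignments are injective, because $g,h,\delta\ne0$, and $u'=u+(h,\delta/h)$ and $v'=v+(g,\delta/g)$. The point lies on the plane exactly when
\begin{equation}\label{eq:inc}
\delta(u_1-v_1)+gh(u_2-v_2)=0 .
\end{equation}
Our quadruples satisfy \eqref{eq:inc}, since $v_2-u_2=\lambda(u_1-v_1)$ and $\lambda=\delta/(gh)$. Call an incidence between $P(u,u')$ and $\Pi(v,v')$ \emph{good} if $(u,v)$ is good. We claim that the number of good incidences is
\begin{equation}\label{eq:claim}
O\bigl(s^{3/2}+s\sqrt N\bigr).
\end{equation}

Put $K:=\sqrt s+3\sqrt N$. As long as some line in $\CC^3$ contains more than $K$ of the remaining points, select it and remove those points. At most $\sqrt s$ lines are selected. By Theorem~\ref{thm:rudnev}, the points that are left have $O(s^{3/2}+Ks)$ incidences. A plane that does not contain a selected line meets it in at most one point, and this accounts for at most $s^{3/2}$ further incidences.

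It remains to consider a selected line $L$, a point $P(u,u')$ removed with $L$, and a plane $\Pi(v,v')$ that contains $L$. Recall that $L$ contains more than $3\sqrt N$ of our points.

\smallskip
\emph{Case 1: $\xi_1$ is constant on $L$.} Then all our points on $L$ have the same $h$. So the corresponding points $u$ are distinct and lie on a line $\gamma\subset\CC^2$, with direction $e=(e_1,e_2)$, say. By \eqref{eq:rich}, $\gamma$ is one of the $\gamma_i$. The direction of $L$ is $(0,e_1,he_2)$, so $L\subset\Pi(v,v')$ gives $\delta e_1+ghe_2=0$. Comparing this with \eqref{eq:inc}, we see that $u-v$ is a multiple of $e$. Thus $v\in\gamma$, and the incidence is not good.

\smallskip
\emph{Case 2: $\xi_1$ is not constant on $L$.} Write $L$ as $\xi_2=\alpha\xi_1+o_1$, $\xi_3=o_2\xi_1+\alpha'$. The conditions $P(u,u')\in L$ and $L\subset\Pi(v,v')$ become
$$
u=\Bigl(o_1+\alpha h,\;o_2+\frac{\alpha'}{h}\Bigr),\qquad
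v=\Bigl(o_1+\frac{\alpha' g}{\delta},\;o_2+\frac{\alpha\delta}{g}\Bigr).
$$
If $\alpha=\alpha'=0$, then $u=v$ and the incidence is not good. Otherwise $u$ determines $h$ and $v$ determines $g$. So distinct points on $L$ give distinct $u$, and distinct planes through $L$ give distinct $v$.

If $\alpha\alpha'\ne0$, then all these $u$ and $v$ lie on the circle with center $(o_1,o_2)$ and $\rho=\alpha\alpha'$. By \eqref{eq:rich} this circle is one of the $\gamma_i$, and again the incidence is not good.

If exactly one of $\alpha,\alpha'$ is zero, then the points $u$ lie on a $j$-line and the points $v$ lie on a $(3-j)$-line, for some $j\in\{1,2\}$. The first line contains more than $\sqrt N$ points of $R$. Since $R$ is thin, the second contains at most $\sqrt N$. So at most $\sqrt N$ of our planes contain $L$. All such lines $L$ together contribute at most $s\sqrt N$ incidences. This proves \eqref{eq:claim}.

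\smallskip
Finally, we sum \eqref{eq:claim} over $\delta\ne0$. We have $\sum_\delta|S_\delta|\le N^2$, and Theorem~\ref{thm:GK} gives
$$
\sum_{\delta\ne0}|S_\delta|^{3/2}\le\Bigl(\sum_{\delta\ne0}|S_\delta|\Bigr)^{1/2}\Bigl(\sum_{\delta\ne0}|S_\delta|^2\Bigr)^{1/2}=O(N^{5/2}\log^{1/2}N).
$$
This gives \eqref{eq:energy}, and hence the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:iso}}
We may assume that $m$ is large. Let
$$
r:=\lceil m^{1/8}\log^{3/8}m\rceil ,
$$
and apply Theorem~\ref{thm:part} to $Y$ to get a polynomial $F$. Each cell contains at most $N$ points of $Y$, where $N\ge2$ and $N=O(m/r^2)$. Split the points of $Y$ in each cell into two $N$-thin sets, which we call \emph{parts}. There are $O(r^2)$ parts. Let $T'$ be the number of triples $(p,u,v)$ counted by $T(X,Y)$ in which $u$ and $v$ are distinct points of the same part.

We first show that $T'$ controls the whole count.

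\begin{prop}\label{prop:near}
We have $T(X,Y)=O\bigl(r(m^2+T')\bigr)$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of circles that have their center in $X$ and pass through a point of $Y$. Then
$$
T(X,Y)=\sum_{\sigma\in\Sigma}|\sigma\cap Y|^2\qquad\text{and}\qquad\sum_{\sigma\in\Sigma}|\sigma\cap Y|\le m^2 .
$$
The polynomial $F$ vanishes identically on at most $r/2$ circles, and these contribute at most $rm^2$ to $T(X,Y)$.

By B\'ezout's theorem, any other $\sigma\in\Sigma$ meets $Z(F)$ in at most $2r$ points. Its real points form at most two branches, so it meets at most $2r+2$ cells. Thus $\sigma\cap Y$ is the disjoint union of at most $2r$ single points and at most $4r+4$ sets of the form $\sigma\cap R$, where $R$ is a part. By the Cauchy--Schwarz inequality,
$$
|\sigma\cap Y|^2\le(6r+4)\Bigl(|\sigma\cap Y|+\sum_R|\sigma\cap R|\,(|\sigma\cap R|-1)\Bigr).
$$
Summing over $\sigma$ proves the proposition.
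\end{proof}

\begin{prop}\label{prop:far}
We have $T'=O\bigl(m^2+m^{13/6}r^{-4/3}\log^{1/2}m\bigr)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:bis} to every part. The clusters obtained are pairwise disjoint subsets of $Y$.

Consider first the triples $(p,u,v)$ in which $u$ and $v$ belong to one cluster $G$, contained in a curve $\gamma$. If $\gamma$ is the circle about $p$ through $u$, then $G$ determines $p$. There are at most $\sum_G|G|^2\le m^2$ such triples. Otherwise that circle meets $\gamma$ in at most two points, so $(p,u)$ determines $v$. This gives at most $m^2$ further triples.

In every remaining triple, $q(u-v)\ne0$ and $p$ lies on the bisector of $u$ and $v$. So the number of remaining triples is at most
\begin{equation}\label{eq:wi}
\sum_\ell W(\ell)\,i(\ell),\qquad\text{where}\quad W(\ell):=\sum_Rw_R(\ell)\quad\text{and}\quad i(\ell):=|\ell\cap X| .
\end{equation}
Here $\ell$ ranges over bisectors of pairs of real points, which we may regard as real lines. Note that $\sum_\ell W(\ell)\le m^2$, and that $W(\ell)\le m$ by \eqref{eq:bis}.

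Suppose that $\ell$ is the bisector of two points $u,v$ in the same cell. The function $p\mapsto q(p-u)-q(p-v)$ takes the nonzero values $-q(u-v)$ at $u$ and $q(u-v)$ at $v$. The cell is connected, so $\ell$ meets it. In particular $\ell\not\subset Z(F)$, so $\ell$ meets at most $r+1$ cells. It follows that, for each $\ell$, at most $2r+2$ parts $R$ have $w_R(\ell)>0$. H\"older's inequality and Lemma~\ref{lem:bis} now give
\begin{align}
\sum_\ell W(\ell)^{3/2}&\le(2r+2)^{1/2}\sum_R\sum_\ell w_R(\ell)^{3/2}\nonumber\\
&=O\bigl(r^{5/2}N^{9/4}\log^{1/4}m\bigr)=O\bigl(m^{9/4}r^{-2}\log^{1/4}m\bigr).\label{eq:W}
\end{align}

We split the sum \eqref{eq:wi} according to the size of $i(\ell)$. The lines with $i(\ell)\le1$ contribute at most $m^2$.

Next, list the lines with $i(\ell)>2\sqrt m$. Each of the first $\lceil\sqrt m\,\rceil$ of them contains more than $i(\ell)/2>\sqrt m$ points of $X$ that are on no earlier line. Since $|X|\le m$, the list has fewer than $\lceil\sqrt m\,\rceil$ lines, and the sum of $i(\ell)$ over the list is at most $2m$. As $W(\ell)\le m$, these lines contribute at most $2m^2$.

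For the lines with $2\le i(\ell)\le2\sqrt m$, Theorem~\ref{thm:ST} and a dyadic summation give $\sum i(\ell)^3=O(m^2\log m)$. By H\"older's inequality and \eqref{eq:W}, they contribute at most
$$
\Bigl(\sum W(\ell)^{3/2}\Bigr)^{2/3}\Bigl(\sum i(\ell)^3\Bigr)^{1/3}
=O\bigl(m^{13/6}r^{-4/3}\log^{1/2}m\bigr).\qedhere
$$
\end{proof}

By our choice of $r$, Proposition~\ref{prop:far} gives $T'=O(m^2)$. Proposition~\ref{prop:near} then gives $T(X,Y)=O(rm^2)=O(m^{17/8}\log^{3/8}m)$, which is Theorem~\ref{thm:iso}.\hfill$\square$

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:any}}
In this section $q(x,y)=x^2-y^2$, and implied constants may depend on $k$. We write $T^*(m)$ for the maximum of $T(X,Y)$ over all sets with $|X|,|Y|\le m$.

Let $\varphi,A,B,C$ be as in Theorem~\ref{thm:main}, and put $D:=f(A,B,C)$. Let $t$ be an integer with $1\le t\le n$. Cut $A$ into $t$ blocks $A_1,\ldots,A_t$ of consecutive elements, each of size at most $\lceil n/t\rceil$, and cut $B$ and $C$ in the same way. A \emph{box} is a set $A_i\times B_j\times C_l$. Let $Q$ be the set of ordered pairs of triples $(a,b,c),(a',b',c')$, not necessarily distinct, that lie in the same box and satisfy $f(a,b,c)=f(a',b',c')$.

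The lower bound on $|Q|$ is a form of the proximity estimate in~\cite{Raz}.

\begin{prop}\label{prop:lower}
We have $|Q|=\Omega\bigl(n^6/(t^2|D|)\bigr)$.
\end{prop}

\begin{proof}
Separate the boxes by $3(t-1)$ axis-parallel planes that avoid $A\times B\times C$. For each $d\in D$, Lemma~\ref{lem:boxes} shows that the surface $f=d$ meets $O(t^2)$ boxes. So, if we classify the $n^3$ triples by their box and their value of $f$, there are $O(t^2|D|)$ nonempty classes. Since $|Q|$ is the sum of the squares of the class sizes, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:upper}
With $m:=2n^2/t$, we have $|Q|=O\bigl(n^3+m^2+T^*(m)\bigr)$.
\end{prop}

\begin{proof}
Define the planar sets
$$
X:=\bigcup_{i=1}^tA_i\times A_i,\qquad Y_B:=\bigcup_{j=1}^tB_j\times B_j,\qquad Y_C:=\bigcup_{l=1}^tC_l\times C_l .
$$
Each has at most $n\lceil n/t\rceil\le m$ points. Let $\Phi(a,a'):=(\varphi(a),\varphi(a'))$, and note that $\Phi$ is at most $k^2$-to-one. By \eqref{eq:split}, the elements of $Q$ correspond to the triples
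$$
p=(a,a')\in X,\qquad u=(b,b')\in Y_B,\qquad v=(c,c')\in Y_C
$$
for which $q(u-p)=-q(v-\Phi(p))$. Let $\rho$ denote this common value.

To count the triples with $\rho\ne0$, put
$$
\nu_B(p,\rho):=|\{u\in Y_B\mid q(u-p)=\rho\}|,\qquad
\nu_C(p,\rho):=|\{v\in Y_C\mid q(v-\Phi(p))=-\rho\}| .
$$
By the Cauchy--Schwarz inequality, their number is
\begin{equation}\label{eq:nonzero}
\sum_{p\in X}\sum_{\rho\ne0}\nu_B(p,\rho)\,\nu_C(p,\rho)
\le T(X,Y_B)^{1/2}\bigl(k^2\,T(\Phi(X),Y_C)\bigr)^{1/2}\le k\,T^*(m).
\end{equation}

If $\rho=0$, then there are signs $\sigma,\tau\in\{1,-1\}$ such that
\begin{equation}\label{eq:null}
b'-a'=\sigma(b-a),\qquad c'-\varphi(a')=\tau(c-\varphi(a)).
\end{equation}
Fix the signs, and put $\beta:=b'-\sigma b$ and $\psi_\beta(x):=\varphi(\sigma x+\beta)-\tau\varphi(x)$. Then \eqref{eq:null} says that
$$
a'=\sigma a+\beta\qquad\text{and}\qquad\psi_\beta(a)=c'-\tau c .
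$$
For $\beta_1\ne\beta_2$, the polynomial $\psi_{\beta_1}-\psi_{\beta_2}$ has degree $k-1\ge1$. So $\psi_\beta$ is constant for at most one value of $\beta$. For that value, $(a,b,c)$ determines $(a',b',c')$, which gives at most $n^3$ solutions. For all other values, each pair $(u,v)$ determines $\beta$ and leaves at most $k$ choices for $p$, which gives at most $km^2$ solutions. Hence at most $4(n^3+km^2)$ triples have $\rho=0$.
\end{proof}

To prove Theorem~\ref{thm:main}, we may assume that $n$ is large. Take
$$
t:=\lceil n^{10/17}\log^{3/17}n\rceil .
$$
Then $m=O(n^{24/17}\log^{-3/17}n)$, so $m^2=O(n^3)$, and Theorem~\ref{thm:iso} gives $T^*(m)=O(n^3)$. By Proposition~\ref{prop:upper}, $|Q|=O(n^3)$. Proposition~\ref{prop:lower} now yields
$$
|D|=\Omega\left(\frac{n^3}{t^2}\right)=\Omega\left(\frac{n^{31/17}}{\log^{6/17}n}\right).
$$
This proves Theorem~\ref{thm:main}. If $T^*(m)=O(m^\theta)$ with $2\le\theta\le3$, the same computation with $t=\lceil n^{2-3/\theta}\rceil$ proves \eqref{eq:cond}.\hfill$\square$

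\medskip
For Theorem~\ref{thm:any}, take $t=1$. There is then a single box, and $|Q|\ge n^6/|D|$ by the Cauchy--Schwarz inequality. The estimate \eqref{eq:nonzero} holds with $m=n^2$, as it uses only that $\Phi$ is at most $k^2$-to-one. In \eqref{eq:null}, the signs and $(a,b,c,a')$ determine $(b',c')$, so at most $4n^4$ triples have $\rho=0$. By Theorem~\ref{thm:iso}, $|Q|=O(n^{17/4}\log^{3/8}n)$, and therefore $|D|=\Omega(n^{7/4}/\log^{3/8}n)$.\hfill$\square$

\end{document}
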